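\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{\indent \rm {\it Remark}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mult}{\mathop{\mathrm{mult}}\nolimits}
\newenvironment{proof}{\par{\it Proof.}}{{\it Q.E.D.}\par\vskip3pt}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=16pt
\title{An Explicit Bound for Curves in Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Noguchi and Winkelmann which bounds
the intersection multiplicities of a curve with an ample divisor on a
semi-abelian variety. It rests on one vector field and a B\'ezout
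inequality, and it needs neither jet bundles nor parameter spaces.
The resulting bound is explicit, and involves only the dimension, the degree
of the divisor and the Euler characteristic of the curve.
As an application we obtain an inequality of $abc$ type with explicit
constants.
\end{abstract}

\section{Introduction}

Noguchi and Winkelmann [NW04] established the following uniform bound
over the complex numbers.
\smallskip

\noindent{\bf Theorem A.}
{\it
Consider a semi-abelian variety $A$ with a smooth equivariant
compactification $\bar A$, the restriction $D$ to $A$ of an effective reduced
ample divisor $\bar D$ on $\bar A$, and a smooth curve $C$ with smooth
compactification $\bar C$.
As $f$ ranges over the morphisms $C\to A$ with $f(C)\not\subset D$, and $x$
over $C$, the numbers $\mult_x f^*D$ have a finite upper bound.
This bound can be chosen as a function of the genus of $\bar C$, the number
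$\#(\bar C\setminus C)$, the dimension of $A$, the fan of the closure in
$\bar A$ of the maximal torus of $A$, and the intersection numbers of $\bar D$
with itself and with closures of $A$-orbits.
}
\smallskip

The question goes back to Buium's work on the $abc$ problem over function
fields ([Bu94], [Bu98]). He obtained such a bound for an abelian variety and a
divisor containing no translate of a non-trivial abelian subvariety.
The proof in [NW04] is a Noetherian argument in jet spaces.
Making it uniform takes most of that paper: one studies line bundles and very
ampleness on $\bar A$, characterizes the compactifications $\bar A$ among
projective varieties, and repeats the argument over Hilbert schemes.
Dutter [Du10] extended the existence of a bound to certain log schemes, again
by means of jet spaces.
For recent related results see [DZ26] and [Gao26].
When $A$ is a torus, the Wronskian method of [V85] and [BM86] gives explicit
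bounds, but we know of no earlier explicit bound in general.

Here we treat one morphism $f$ at a time, and obtain the uniformity from an
intersection number on $\bar C\times\bar A$. Besides being short, this proof
has the following advantages:
\begin{enumerate}
\item
The bound is given by a formula.
\item
The fan and the orbit closures play no role, and $\bar D$ need not be reduced.
\end{enumerate}

The precise statement, which contains Theorem A, is as follows.
\smallskip

\noindent{\bf Main Theorem.}
{\it
Let $\bar A$ be a smooth equivariant compactification of a semi-abelian
variety $A$ of dimension $n\ge1$, let $\bar D$ be an effective ample divisor on
$\bar A$, and put $D=\bar D|_A$.
Let $C=\bar C\setminus S$, where $\bar C$ is a smooth projective curve of
genus $g$ and $S$ is finite. Set
\[
d=\bar D^{\,n},\qquad \chi=\max\{1,\,2g-2+\#S\}.
\]
Then every morphism $f:C\to A$ with $f(C)\not\subset D$ satisfies
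\[
\mult_x f^*D\ \le\ (n+1)^4d^2\chi\qquad\hbox{for all } x\in C.
\]
}

In the compact case this reads:

\begin{theorem}
If $D$ is an effective ample divisor on an abelian variety $A$ of dimension
$n$, and $C$ is a smooth projective curve of genus $g\ge2$, then
$\mult_x f^*D\le (n+1)^4(D^n)^2(2g-2)$ for all $x\in C$ and all
$f:C\to A$ with $f(C)\not\subset D$.
\end{theorem}

The same argument bounds the sum of all large multiplicities
(Theorem \ref{appl}).

Our method is that of the zero estimates of transcendence theory, and its two
ingredients are not new in kind.
Playing the length of a primary component against B\'ezout's theorem, as in
Lemmas \ref{lower} and \ref{upper}, is familiar from Brownawell--Masser
[BM80], Philippon [P86], Nesterenko [Ne89] and Faltings' product theorem [Fa91].
The chain of ideals generated by successive derivatives was studied by
Novikov--Yakovenko [NY99].
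Closest to our argument is Binyamini [Bi14], who works with Samuel
multiplicities and cuts a subvariety by the first derivative not vanishing on
it. These works inspired the proof, but none of their results is used.
What we add is the observation that Theorem A is a zero estimate on
$\bar C\times\bar A$, together with the choice of polarization in
\S\ref{sec-upper}, which makes the bound quadratic in $d$.
We assume only textbook facts on multiplicities and degrees, which are recalled
in \S3.

\section{Basic idea}

The degree of $f$ is unbounded, but its derivative is not: an invariant
$1$-form on $A$ pulls back to a section of $\Omega^1_{\bar C}(\log S)$, a line
bundle which does not depend on $f$.
Thus the graph of $f$ is an integral curve of a vector field $\xi$ on
$X=\bar C\times\bar A$ with values in a fixed line bundle.

Let $\sigma$ be a local equation of $\bar D$, and let $Z_k\subset X$ be defined
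by $\sigma,\xi\sigma,\ldots,\xi^{k-1}\sigma$.
If $\mult_x f^*D=m$, then the point $(x,f(x))$ lies on $Z_1,\ldots,Z_m$ and not
on $Z_{m+1}$.
The dimension of $Z_k$ at this point can drop at most $n+1$ times, so some
irreducible component persists for about $m/(n+1)$ steps.
Its length decreases at each of these steps, and so it is large to begin with.
On the other hand, B\'ezout's theorem bounds this length by an intersection
number on $X$.

That intersection number involves the number $\kappa$ of differentiations
needed along subvarieties which dominate $\bar C$.
It is only linear in $\kappa$, because $\bar C$ is a curve, and the degrees of
these subvarieties are at least proportional to $\kappa$ as well.
Hence one inequality, used twice, bounds first $\kappa$ and then $m$.

\section{Basic notions}

Subvarieties are closed, reduced and irreducible, and $\ell$ denotes the length
of a module.

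\subsection{Invariant vector fields and forms}

Let $v_1,\ldots,v_n$ be a basis of the invariant vector fields on $A$, and let
$\omega_1,\ldots,\omega_n$ be the dual $1$-forms.
Since $A$ acts on $\bar A$, the $v_i$ extend to regular vector fields on
$\bar A$. The next fact is well known (cf.\ [I76]).

\begin{lemma}\label{log}
For a morphism $f:C\to A$, the forms $f^*\omega_i$ have at most simple poles
on $S$.
\end{lemma}
\begin{proof}
The group $A$ is an extension of an abelian variety $M$ by
$T=(\C^*)^t$, and $A\to M$ is locally trivial in the Zariski topology.
The composite $C\to M$ extends to $\bar C$, so near a point of $S$ it lifts to
a regular map $h$ into $A$.
Then $f-h$ takes values in $T$, and is given by rational functions
$u_1,\ldots,u_t$. By invariance,
$f^*\omega_i=h^*\omega_i+\sum_j c_{ij}\,du_j/u_j$ with constants $c_{ij}$.
\end{proof}

\subsection{Samuel multiplicities}

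Let $R=\O_{V,W}$ be the local ring of a variety $V$ along a subvariety $W$, let
$r=\dim R$, and let $I\subset R$ be primary to the maximal ideal.
The multiplicity of $I$ is
\[
e(I,R)=\lim_{\nu\to\infty} r!\,\ell(R/I^\nu)/\nu^r .
\]
It equals $1$ if $V=W$.
For a quotient $R'$ of $R$ one defines $e(I,R')$ in the same way, using
$\dim R'$. We need two standard inequalities.
First,
\begin{equation}\label{regular}
\ell(R/I)\le e(I,R)\qquad\hbox{if $R$ is regular.}
\end{equation}
Indeed, $I$ contains a parameter ideal $J$ with $e(J,R)=e(I,R)$, and
$e(J,R)=\ell(R/J)$ ([M86], Theorems 14.13, 14.14 and 17.11).
Second, if $0\ne h\in I$, then
\begin{equation}\label{cut}
e(I,R)\le e(I,R/hR)=\sum_{\p}\ell(R_\p/hR_\p)\,e(I,R/\p),
\end{equation}
where $\p$ runs over the minimal primes of $hR$.
The inequality follows by comparing lengths in the exact sequence
$R/I^{\nu-1}\stackrel{h}{\to}R/I^\nu\to R/(I^\nu+hR)\to0$.
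The equality is the associativity formula ([M86], Theorem 14.7).

\subsection{Degrees}

Given an ample class $H$ on a projective variety, a subvariety $V$ has degree
$\deg V=H^{\dim V}\cdot V\ge1$.
A non-zero section $s$ of a line bundle $E$ on $V$ has a divisor
$\sum\mu_iV_i$, where $\mu_i=\ell(\O_{V,V_i}/(s))$.
If $\dim V\ge1$, then ([Fu98], \S\S2.3--2.5)
\begin{equation}\label{degree}
\sum_i\mu_i\deg V_i=E\cdot H^{\dim V-1}\cdot V .
\end{equation}

\section{Proof of the Main Theorem}

\subsection{The schemes $Z_k$}

Fix $f$. Put $X=\bar C\times\bar A$, and let $L$ and $K$ be the pull-backs to
$X$ of $\O(\bar D)$ and $\Omega^1_{\bar C}(\log S)$.
Cover $X$ by Zariski open sets $U_1\times U_2$ such that
$\Omega^1_{\bar C}(\log S)$ has a generator $\eta$ on $U_1$, and $\bar D$ has
an equation $\sigma$ on $U_2$.
The vector field $\partial$ dual to $\eta$ is regular on $U_1$ and has no zero
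in $C$. By Lemma \ref{log},
\[
\xi=\partial+\sum_{i=1}^n\frac{f^*\omega_i}{\eta}\,v_i
\]
is a regular vector field on $U_1\times U_2$. Define ideals
\[
I_0=0,\qquad I_k=(\sigma,\xi\sigma,\ldots,\xi^{k-1}\sigma).
\]
They satisfy $\xi I_k\subset I_{k+1}$.

Another choice of $\sigma$ and $\eta$ replaces $\sigma$ by $u\sigma$ and $\xi$
by $w\xi$, where $u$ and $w$ are units. By induction on $k$,
\[
(w\xi)^k(u\sigma)\equiv uw^k\,\xi^k\sigma \pmod{I_k}.
\]
Hence the $I_k$ define closed subschemes
\[
X=Z_0\supset Z_1=\bar C\times\bar D\supset Z_2\supset\cdots,
\]
and the functions $\xi^k\sigma$ glue on $Z_k$ to a section $s_k$ of
$L\otimes K^k$ whose zero scheme is $Z_{k+1}$.

For a subvariety $V\subset X$ put
\[
m(V)=\sup\{k: V\subset Z_k\}\in\{0,1,\ldots,\infty\}.
\]
The graph $\gamma(x)=(x,f(x))$ satisfies $d\gamma(\partial)=\xi$, so that
$(\xi^k\sigma)\circ\gamma=\partial^k(\sigma\circ f)$. Therefore
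\begin{equation}\label{graph}
\mult_xf^*D=m(\gamma(x))\qquad(x\in C).
\end{equation}
For an irreducible component $W$ of $Z_k$ we write
$\ell_k(W)=\ell(\O_{Z_k,W})$.

\subsection{A lower bound for lengths}

Only the case $a=0$ of the following lemma is needed for the Main Theorem.

\begin{lemma}\label{lower}
Let $V\subset X$ be a subvariety and $a$ an integer with
$0\le a<m(V)<\infty$.
Then for some $k>a$ there is a component $W\supset V$ of $Z_k$ with
\[
m(V)-a\le(n+1)\,\ell_k(W).
\]
\end{lemma}
\begin{proof}
Consider the finitely many pairs $(k,W)$ in which $k>a$ and $W\supset V$ is a
component of $Z_k$. Let $b$ be the largest of the lengths $\ell_k(W)$.

Take such a pair, and let $R=\O_{X,W}$, on which $\xi$ acts as a derivation.
We have $I_jR=R$ for $j>m(V)$.
If $I_jR=I_{j+1}R$ for some $j\ge k$, then this ideal is stable under $\xi$,
so it contains all the $\xi^i\sigma$ and equals $R$.
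Thus the chain $I_kR\subset I_{k+1}R\subset\cdots$ increases strictly until it
reaches $R$.
As $\ell(R/I_kR)\le b$, we get $I_{k+b}R=R$; that is, $W\not\subset Z_{k+b}$.

It follows that the largest dimension of a component of $Z_k$ containing $V$
drops whenever $k$ is increased by $b$.
For $k=a+1$ this dimension is at most $n$.
Hence $V\not\subset Z_{a+1+(n+1)b}$, which means $m(V)\le a+(n+1)b$.
\end{proof}

\subsection{An upper bound for lengths}\label{sec-upper}

Call a subvariety of $X$ {\em vertical} if it lies in a fiber of $X\to\bar C$,
and {\em horizontal} otherwise.
Since the sequence $Z_k$ is eventually constant, $m$ takes only finitely many
values.
Let $\kappa$ be the least positive integer such that $m(V)\le\kappa$ for all
horizontal $V$ with $m(V)<\infty$.

Let $F$ be the class of a fiber of $X\to\bar C$.
We measure degrees with the ample class
\[
H=L+\kappa\chi F .
\]
For $\dim V\ge1$, the integer $F\cdot H^{\dim V-1}\cdot V$ is zero if $V$ is
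vertical, and positive if $V$ is horizontal.
Since $L$ is nef, $L^{n+1}=0$, $F^2=0$ and $L^n\cdot F=d$, we have
\begin{equation}\label{degrees}
\deg X=(n+1)\kappa\chi d,\qquad
\deg V\ge\kappa\chi\quad\hbox{for horizontal }V.
\end{equation}

\begin{lemma}\label{upper}
If $k\ge1$ and $W$ is a component of $Z_k$, then
$\ell_k(W)\deg W\le\deg X$.
\end{lemma}
\begin{proof}
For a subvariety $V\supset W$, the ideal $I_k\O_{V,W}$ is primary to the
maximal ideal; let $e_W(V)$ be its multiplicity.
Put $e_W(V)=0$ if $V\not\supset W$.
Because $X$ is smooth, (\ref{regular}) gives $\ell_k(W)\le e_W(X)$.
So it is enough to prove that
\[
e_W(V)\deg W\le\deg V
\]
for all $V$. We use induction on $\dim V$.

The inequality is clear unless $V$ contains $W$ strictly.
In that case $V\not\subset Z_k$, so $j=m(V)<k$.
Then $s_j|_V$ is a non-zero section of $(L\otimes K^j)|_V$; let
$\sum\mu_iV_i$ be its divisor.
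The local equation $\xi^j\sigma$ of this divisor belongs to $I_k$, so
(\ref{cut}) gives
\begin{equation}\label{step1}
e_W(V)\le\sum_i\mu_i\,e_W(V_i).
\end{equation}
The class $H-(L+jK)$ is numerically $cF$, where
$c=\kappa\chi-j(2g-2+\#S)$.
If $V$ is horizontal, then $j\le\kappa$ and hence $c\ge0$.
If $V$ is vertical, then $F\cdot H^{\dim V-1}\cdot V=0$.
In both cases (\ref{degree}) gives
\begin{equation}\label{step2}
\sum_i\mu_i\deg V_i=(L+jK)\cdot H^{\dim V-1}\cdot V\le\deg V .
\end{equation}
Now multiply (\ref{step1}) by $\deg W$, and apply the induction hypothesis to
the $V_i$, followed by (\ref{step2}).
\end{proof}

\subsection{End of the proof}

By Lemmas \ref{lower} and \ref{upper} and by (\ref{degrees}), every subvariety
$V$ with $0<m(V)<\infty$ is contained in a subvariety $W$ such that
\begin{equation}\label{key}
m(V)\deg W\le(n+1)^2\kappa\chi d .
\end{equation}
We first deduce that
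\begin{equation}\label{kappa}
\kappa\le(n+1)^2d .
\end{equation}
This is obvious if $\kappa=1$.
Otherwise $\kappa=m(V)$ for some horizontal $V$.
Then $W$ is horizontal too, so $\deg W\ge\kappa\chi$, and (\ref{key}) gives
(\ref{kappa}).

Finally let $x\in C$ with $f(x)\in D$.
Since $f(C)\not\subset D$, the multiplicity (\ref{graph}) is finite, and
(\ref{key}) applies to the point $V=\gamma(x)$. We obtain
\[
\mult_xf^*D\le(n+1)^2\kappa\chi d\le(n+1)^4d^2\chi .
\]
The Main Theorem is proved.
{\it Q.E.D.}

\section{Application}

The points of large multiplicity all draw on the same intersection number
$\deg X$. This leads to a global estimate.

\begin{theorem}\label{appl}
Under the hypotheses of the Main Theorem,
\[
\sum_{x\in C}\max\{0,\ \mult_xf^*D-(n+1)^2d\}\ \le\ (n+1)^4d^2\chi .
\]
\end{theorem}
\begin{proof}
Let $x_1,\ldots,x_r$ be the points at which the multiplicity exceeds $\kappa$.
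Lemma \ref{lower} with $a=\kappa$ provides integers $k_\nu>\kappa$ and
components $W_\nu\ni\gamma(x_\nu)$ of $Z_{k_\nu}$ such that
\[
\mult_{x_\nu}f^*D-\kappa\le(n+1)\,\ell_{k_\nu}(W_\nu).
\]
As $\kappa<m(W_\nu)<\infty$, each $W_\nu$ is vertical.
In particular the $W_\nu$ are disjoint.

Define $e_{W_\nu}$ as in the proof of Lemma \ref{upper}, using $I_{k_\nu}$.
We claim that $\sum_\nu e_{W_\nu}(V)\le\deg V$ for every subvariety $V$.
This is clear if $V$ contains no $W_\nu$, or equals one of them.
Otherwise (\ref{step1}) holds for all the $W_\nu$ with the same divisor
$\sum\mu_iV_i$, and the claim follows from (\ref{step2}) by induction on
$\dim V$.
Taking $V=X$ and using (\ref{regular}), we find
\[
\sum_\nu\left(\mult_{x_\nu}f^*D-\kappa\right)\le(n+1)\deg X
=(n+1)^2\kappa\chi d .
\]
It remains to apply (\ref{kappa}) on both sides.
\end{proof}

\begin{corollary}
Let $D$ be an effective ample divisor on an abelian variety $A$ of dimension
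$n$, with $D^n=d$, and let $C$ be a smooth projective curve of genus $g$.
Every morphism $f:C\to A$ with $f(C)\not\subset D$ satisfies
\[
\deg f^*D\le(n+1)^2d\cdot\#f^{-1}(D)+(n+1)^4d^2\max\{1,2g-2\}.
\]
\end{corollary}

\begin{remark}{\rm
The linear growth in $\chi$ in the Main Theorem cannot be improved.
Let $q,r\ge2$ and $A=(\C^*)^2\subset\P^1\times\P^1$, and let $\bar D$ be the
closure of the curve $z_2=z_1+(z_1-1)^q$.
It is irreducible and ample, with $d=2q$.
Take $C=\{z\in\C: z^r\ne-1\}$, so that $\chi=r-1$, and
$f(z)=(1+z^r,1+z^r)$. Then
\[
\mult_0f^*D=qr=d(\chi+1)/2 .
\]
We do not know whether $d^2$ can be replaced by $d$ in the Main Theorem, at the
cost of a larger constant depending on $n$.
}\end{remark}

\begin{thebibliography}{Gao26}

\bibitem[Bi14]{Bi14}
G. Binyamini, Multiplicity estimates, analytic cycles and Newton polytopes,
arXiv:1407.1183.

\bibitem[BM80]{BM80}
W. D. Brownawell and D. W. Masser, Multiplicity estimates for analytic
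functions II, Duke Math. J. {\bf 47} (1980), 273--295.

\bibitem[BM86]{BM86}
W. D. Brownawell and D. W. Masser, Vanishing sums in function fields,
Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

\bibitem[Bu94]{Bu94}
A. Buium, The $abc$ theorem for abelian varieties,
Internat. Math. Res. Notices (1994), 219--233.

\bibitem[Bu98]{Bu98}
A. Buium, Intersection multiplicities on abelian varieties,
Math. Ann. {\bf 310} (1998), 653--659.

\bibitem[Du10]{Du10}
S. Dutter, Logarithmic jet spaces and intersection multiplicities,
arXiv:1003.0125.

\bibitem[DZ26]{DZ26}
P. Dolce and F. Zucconi, Uniform bounds for singularities of curves in abelian
varieties, arXiv:2612.13526.

\bibitem[Fa91]{Fa91}
G. Faltings, Diophantine approximation on abelian varieties,
Ann. of Math. {\bf 133} (1991), 549--576.

\bibitem[Fu98]{Fu98}
W. Fulton, Intersection Theory, 2nd ed., Springer, 1998.

\bibitem[Gao26]{Gao26}
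G. Gao, GCD and ABC inequalities for abelian varieties over function fields,
arXiv:2610.20379.

\bibitem[I76]{I76}
S. Iitaka, Logarithmic forms of algebraic varieties,
J. Fac. Sci. Univ. Tokyo Sect. IA {\bf 23} (1976), 525--544.

\bibitem[M86]{M86}
H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem[Ne89]{Ne89}
Yu. V. Nesterenko, Estimates for the number of zeros of functions of certain
classes, Acta Arith. {\bf 53} (1989), 29--46.

\bibitem[NW04]{NW04}
J. Noguchi and J. Winkelmann, Bounds for curves in abelian varieties,
J. reine angew. Math. {\bf 572} (2004), 27--47; arXiv:math/0207139.

\bibitem[NY99]{NY99}
D. Novikov and S. Yakovenko, Trajectories of polynomial vector fields and
ascending chains of polynomial ideals,
Ann. Inst. Fourier {\bf 49} (1999), 563--609.

\bibitem[P86]{P86}
P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs,
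Bull. Soc. Math. France {\bf 114} (1986), 355--383.

\bibitem[V85]{V85}
J. F. Voloch, Diagonal equations over function fields,
Bol. Soc. Brasil. Mat. {\bf 16} (1985), 29--39.

\end{thebibliography}

\end{document}
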